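\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{The Gradient Range of Differentiable Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the developability theorems of Pogorelov and Korobkov fail
without continuity of the gradient. Every smooth graph of negative curvature
can be approximated by an everywhere differentiable graph that contains no
segment and whose tangent planes form a set of Hausdorff dimension one. The
result is sharp in the scale of Hausdorff measures. We also solve the
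differentiable case of a problem of Borwein, Fabian, Kortezov and Loewen: the
gradient range of every differentiable bump on $\R^n$ lies in the closure of
its interior if and only if $n\le2$.
\end{abstract}

\section*{Introduction}

In \cite[Ch.~IX]{Po} A. V. Pogorelov proved that a $C^1$ surface whose
spherical image has area zero is ruled, with a constant tangent plane along
each ruling. (For $C^2$ surfaces see also \cite{HN}.) M. V. Korobkov \cite{Ko}
strengthened this: if $f$ is $C^1$ on a domain $\Omega\subset\R^2$ and
$\nabla f(\Omega)$ has empty interior, then every point lies on a chord of
$\Omega$ along which $\nabla f$ is constant. The gradient of a function that
is merely differentiable still has a Darboux property \cite{Ma}, so one may
ask whether these theorems hold for every surface that has a tangent plane at
each point. As far as we know this was undecided, although we have not seen it
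posed in print. We show that they do not.

Call a smooth function $u$ of two variables \emph{saddle} if $\det D^2u<0$
everywhere, and write
\[
Tf(z)=\bigl(\nabla f(z),\,f(z)-z\cdot\nabla f(z)\bigr)\in\R^3
\]
for the coefficients of the tangent plane of $f$ at $z$.

\begin{theorem}\label{main}
Let $u$ be a saddle function on an open set $\Omega\subset\R^2$, let
$\eps:\Omega\to(0,\infty)$ be continuous, and let
$\varphi:(0,\infty)\to(0,\infty)$ be nondecreasing with
$\liminf_{t\to0}\varphi(t)/t=0$. Then there is an everywhere differentiable
$f:\Omega\to\R$ such that $|f-u|+|\nabla f-\nabla u|<\eps$, the graph of $f$
contains no segment, and $\mathcal H^\varphi(Tf(\Omega))=0$.
\end{theorem}

The condition on $\varphi$ is the best possible. Indeed, if a differentiable
$f$ is not affine on some segment, then by Darboux's theorem a projection of
$\nabla f(\Omega)$ contains an interval. Taking $u=xy$ and
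$\varphi(t)=t/\log(e+1/t)$ we obtain:

\begin{corollary}
There is an everywhere differentiable $f:\R^2\to\R$ whose gradient range has
Hausdorff dimension one and whose graph contains no segment. In particular
$\nabla f$ is not constant on any segment.
\end{corollary}

For Lebesgue measure the construction works in every dimension.

\begin{theorem}\label{higher}
Let $n\ge2$, let $u$ be a smooth function on an open set $\Omega\subset\R^n$
whose Hessian is everywhere nondegenerate and indefinite, and let
$\eps:\Omega\to(0,\infty)$ be continuous. Then there is an everywhere
differentiable $f:\Omega\to\R$ such that $|f-u|+|\nabla f-\nabla u|<\eps$ and
$\nabla f(\Omega)$ has measure zero.
\end{theorem}

A \emph{bump} is a nonzero function with compact support. J. M. Borwein,
M. Fabian, I. Kortezov and P. D. Loewen \cite{BFKL} asked whether the gradient
range of a $C^1$ bump on $\R^n$ is the closure of its interior. After partial
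results in \cite{Ga,KK,Ri}, this was proved by Korobkov \cite{Ko} for $n=2$
and recently by T. Hu \cite{Hu} for all $n$. The gradient range of a
differentiable bump need not be closed, so for such bumps only one inclusion
is in question. Here the answer depends on the dimension.

\begin{theorem}\label{bump}
The gradient range of every everywhere differentiable bump on $\R^n$ is
contained in the closure of its interior if and only if $n\le2$.
\end{theorem}

The closest earlier construction that we know is due to Z. Buczolich
\cite{Bu1}, who showed that a level set of a differentiable function can
branch at a point where the gradient does not vanish. Theorem~\ref{main}
requires the saddle point to be concealed in this way for almost all linear
perturbations of $f$ at once. The counterexamples to Weil's gradient problem
\cite{Bu2,DM,Ze} are of a different kind: there an open set of gradient values
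has a small nonempty preimage, while here the whole range is small.

\section*{Preliminaries}

\emph{Differentiable} means Fr\'echet differentiable at every point, and
\emph{smooth} means $C^\infty$. A \emph{tolerance} is a positive continuous
function $\eps$, and $v$ is \emph{$\eps$-close} to $u$ if
$|v-u|+|\nabla v-\nabla u|<\eps$. We identify an affine function on $\R^2$,
and also its graph, with its vector of coefficients in $\R^3$. We use the
following elementary facts.

\smallskip
(P1) Let $f$ be differentiable on $\Omega\subset\R^n$, let $U\subset\Omega$ be
open, and let $v$ be differentiable on $U$ with
$|v-f|\le\dist(\cdot,\R^n\setminus U)^2$. If we replace $f$ by $v$ on $U$, we
get a differentiable function whose gradient off $U$ is unchanged.

\smallskip
(P2) Fix $\varphi$ as in Theorem~\ref{main}. The \emph{content} $|A|$ of
$A\subset\R^3$ is the infimum of $\sum\varphi(r_i)$ over the countable covers
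of $A$ by open balls of radii $r_i$. It is countably subadditive, and $|A|=0$
implies $\mathcal H^\varphi(A)=0$. A set of content less than $\eta$ lies in
an open set of content less than $\eta$. An affine map increases content by at
most a constant factor. For $\delta\le1$, the $\delta$-neighborhood of a curve
of length at most $L$ has content at most $C(L+1)\varphi(\delta)/\delta$. By
monotonicity its content tends to $0$ with $\delta$, uniformly in the curve.
In particular rectifiable curves have content zero.

\smallskip
(P3) Let $\Pi=L/\omega$ be a projective transformation of the plane, where $L$
and $\omega$ are affine, considered on a set where $\omega>0$. Put
$f^\Pi=\omega\cdot(f\circ\Pi)$. On affine functions $f\mapsto f^\Pi$ is a
linear automorphism $\Lambda$, so $T(f^\Pi)=\Lambda\circ Tf\circ\Pi$.
Subtracting the tangent plane at a given point, we see that for smooth $f$
\[
D^2(f^\Pi)=\omega\,(D\Pi)^{\mathsf T}(D^2f\circ\Pi)\,D\Pi .
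\]
Thus $f^\Pi$ is saddle if and only if $f$ is.

\section{Skeleton of the proof of Theorem~\ref{main}}\label{skeleton}

The main step is a modification of $xy$ in the unit square, which we construct
in Section~\ref{proof:model}.

\begin{theorem}\label{model}
For every $\eta>0$ there are a differentiable $F:\R^2\to\R$ and a compact
totally disconnected set $E\subset(0,1)^2$ such that
\begin{itemize}
\item[(a)] $F$ is $\eta$-close to $xy$, and $F=xy$ outside a compact subset of
$(0,1)^2$;
\item[(b)] $F$ is saddle on $\R^2\setminus E$;
\item[(c)] $F=xy$ on $E$, and $\{(z,\nabla F(z)):z\in E\}$ lies in finitely
many rectifiable curves;
\item[(d)] $|TF([0,1]^2)|<\eta$.
\end{itemize}
\end{theorem}

To apply it to other functions we need pieces that are projectively equivalent
to $xy$. A \emph{tile} of $v$ is a set $\Pi([0,1]^2)$, with $\Pi$ as in (P3),
such that on $[0,1]^2$ the function $v^\Pi$ is the sum of $\kappa xy$,
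$\kappa\ne0$, and an affine function.

The null directions of the Hessian of a saddle function $u$ form two
transversal smooth line fields. Hence every point lies in the image of an
\emph{asymptotic chart}, that is, a diffeomorphism $\Phi(s,t)$ with
$D^2u(\Phi_s,\Phi_s)=D^2u(\Phi_t,\Phi_t)=0$. In Section~\ref{proof:tiles} we
prove the following.

\begin{theorem}\label{tiles}
Let $u$ be saddle, let $Q$ be a closed square in the image of an asymptotic
chart, and let $\eta>0$. There is a saddle function $v$, $\eta$-close to $u$
and equal to $u$ outside a compact subset of $\interior Q$, which has finitely
many tiles $R_i\subset\interior Q$ with disjoint interiors such that
$|Tv(Q\setminus\bigcup R_i)|<\eta$.
\end{theorem}

These two theorems give one step of an iteration.

\begin{proposition}\label{step}
Let $u$ be saddle on an open set $U$, let $\eps$ be a tolerance on $U$, and
let $\eta>0$. There are a differentiable $v$, $\eps$-close to $u$, and a set
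$E\subset U$ that is a locally finite union of compact totally disconnected
sets, such that $|Tv(U)|<\eta$, $|Tv(E)|=0$, and on $U\setminus E$ the
function $v$ is saddle and is not affine on any segment.
\end{proposition}

\begin{proof}
Write $U$ as a locally finite union of closed squares with disjoint interiors,
each in the image of an asymptotic chart. Apply Theorem~\ref{tiles} in each
square, and then in each tile replace $\kappa xy$ by $\kappa F$, with $F$ from
Theorem~\ref{model}. Let $E$ be the union of the resulting exceptional sets.
By (P2) and (P3), if the parameters are small enough, we get a function $w$
with all the required properties except the one about segments. Fix an open
set $O\supset Tw(U)$ with $|O|<\eta$.

Consider the $5$-jets for which the derivatives of orders $2,3,4,5$ all vanish
in some direction. They form a semialgebraic set of codimension at least $3$.
By Thom's transversality theorem \cite[II.4.9]{GG}, the smooth functions on
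$U\setminus E$ whose $5$-jets avoid this set are dense in the Whitney
$C^\infty$ topology. None of them is affine on a segment. Choose one, $v$, so
near to $w$ that it is saddle and $\eps$-close to $u$, that
$Tv(U\setminus E)\subset O$, and that (P1) applies. Put $v=w$ on $E$.
\end{proof}

We now deduce Theorem~\ref{main}. Let $f_0=u$ and $U_0=\Omega$. For $k\ge1$
apply Proposition~\ref{step} to $f_{k-1}$ on $U_{k-1}$, with $\eta=1/k$ and a
tolerance $\eps_k$ to be specified. Let $E_k$ be the exceptional set and
$U_k=U_{k-1}\setminus E_k$. Let $f_k$ be the new function on $U_{k-1}$ and
$f_{k-1}$ elsewhere. By (P1) and induction, $f_k$ is differentiable and
$|Tf_k(\Omega\setminus U_k)|=0$, and $Tf_k(\Omega)$ lies in an open set $O_k$
with $|O_k|<1/k$.

Put $d_k(z)=\frac12\min\{1/k,\dist(z,\R^2\setminus U_k)\}$. Call the segments
of length $d_k(z)$ that start at a point $z\in U_k$ \emph{$k$-segments}. Those
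that meet a given compact subset of $U_k$ form a compact family, and $f_k$ is
affine on none of them. So there is a tolerance $\rho_k$ on $U_k$ such that
every differentiable $g$ that is $\rho_k$-close to $f_k$ on $U_k$ satisfies
$Tg(U_k)\subset O_k$ and is not affine on any $k$-segment. We take
\[
\eps_k=2^{-k-1}\min\{1,\ \eps,\ \rho_1,\dots,\rho_{k-1},\
\dist(\cdot,\R^2\setminus U_{k-1})^2\}.
\]

Both $f_k$ and $\nabla f_k$ converge uniformly. Hence $f=\lim f_k$ is
differentiable, $\nabla f=\lim\nabla f_k$, and $f$ is $\eps$-close to $u$. Off
$U_k$ we have $Tf=Tf_k$, and on $U_k$ the function $f$ is $\rho_k$-close to
$f_k$. Thus $Tf(\Omega)\subset O_k$ for every $k$, so $|Tf(\Omega)|=0$.

Finally, let $S\subset\Omega$ be a segment. By Baire's theorem some relative
interior point of $S$ lies in no $E_k$, and hence in every $U_k$. Then $S$
contains a $k$-segment for large $k$, so $f$ is not affine on $S$.

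\section{Proof of Theorem~\ref{model}}\label{proof:model}

We begin with two smoothing lemmas. The first uses a standard logarithmic
cut-off to round a crease along a straight line in an arbitrarily thin strip.

\begin{lemma}\label{crease}
Let $u,v$ be saddle on a closed rectangle $[0,\delta_0]\times I$. Suppose that
they agree near its horizontal sides, and that they agree and are affine on
$\{0\}\times I$. For every $\eta>0$ there are $\delta<\min\{\eta,\delta_0\}$
and a smooth $\chi:[0,\delta_0]\to[0,1]$, equal to $0$ near $0$ and to $1$ on
$[\delta,\delta_0]$, such that $w=u+\chi(x)(v-u)$ is saddle and, for
$x\le\delta$, the point $Tw(x,y)$ is within $\eta$ of the segment
$[Tu(0,y),Tv(0,y)]$.
\end{lemma}

\begin{proof}
On $\{0\}\times I$ we have $u_{yy}=v_{yy}=0$. So $u_{xy}$ and $v_{xy}$ do not
vanish there, and since they agree at the endpoints they have the same sign.
With $d=v-u$, the functions $d,d_y,u_{yy},v_{yy}$ are all $O(x)$.

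Let $\chi_0:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on
$[1,\infty)$, and put $\chi(x)=\chi_0(1+\gamma\log(x/\delta))$, where
$0<\gamma<1$. Then $x|\chi'|+x^2|\chi''|=O(\gamma)$, so
\[
w_{xx}=O(1+\gamma/x),\qquad w_{yy}=O(x),\qquad
w_{xy}=(1-\chi)u_{xy}+\chi v_{xy}+O(\gamma),
\]
with constants independent of $\gamma$ and $\delta$. For $x\le\delta$ the
product $w_{xx}w_{yy}$ is $O(\delta+\gamma)$, while $|w_{xy}|$ is bounded away
from zero when $\gamma,\delta$ are small. Moreover
$Tw=(1-\chi)Tu+\chi Tv+O(\gamma)$. So small $\gamma,\delta$ will do.
\end{proof}

Call a $C^1$ function \emph{seamed} if every point has a neighborhood, a line
and two saddle functions on that neighborhood such that the function agrees
with one of them on each side of the line.

\begin{lemma}\label{seam}
Let $w$ be seamed on an open set $U$. For every tolerance $\eps$ on $U$ there
is a saddle function that is $\eps$-close to $w$. It can be taken equal to $w$
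outside any given neighborhood of the set where $w$ is not smooth.
\end{lemma}

\begin{proof}
Along a seam the gradients of the two pieces agree. So their Hessians differ
by a matrix of rank at most one, and the determinant is affine, hence
negative, on the segment between them. Therefore $U$ has a locally finite
cover by closed discs $B_j\subset U$ such that, near $B_j$, the gradient of
$w$ is Lipschitz and $D^2w$ lies almost everywhere in a compact convex set
$K_j$ of matrices with negative determinant.

Take a locally finite smooth partition of unity $\theta_i$ with small compact
supports, and let $v=\sum\theta_iw_i$. Here $w_i=w$ if $w$ is smooth near the
support of $\theta_i$, and otherwise $w_i$ is a mollification of $w$. Then
\[
D^2v=\sum\theta_iD^2w_i+\sum\bigl[(w_i-w)D^2\theta_i
+\nabla\theta_i\otimes\nabla(w_i-w)+\nabla(w_i-w)\otimes\nabla\theta_i\bigr].
\]
If the radii of mollification are small, then on $B_j$ the first sum lies in
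$K_j$, while the second sum, $v-w$ and $\nabla(v-w)$ are as small as we wish.
Each radius is subject to only finitely many conditions.
\end{proof}

Our building blocks are ruled surfaces between two lines.

\begin{lemma}\label{ruled}
Let $\ell_0,\ell_1$ be skew lines in $\R^3$ that project onto the lines
$x=x_0$ and $x=x_1$, where $x_0\ne x_1$, and parametrize them by $y$. Let
$A(c)$ be the plane through $\ell_0$ and $\ell_1(c)$, and $B(a)$ the plane
through $\ell_1$ and $\ell_0(a)$. If $g$ is smooth with $g'>0$ on a compact
interval, then the segments $[\ell_0(a),\ell_1(g(a))]$ form the graph of a
saddle function, which extends slightly across both lines. Its tangent plane
at $(1-t)\ell_0(a)+t\ell_1(g(a))$ is
\begin{equation}\label{plane}
(1-s)A(g(a))+sB(a),\qquad s=\frac{t\,g'(a)}{1-t+t\,g'(a)}.
\end{equation}
In particular $1-s\le1/g'(a)$ when $t\ge1/2$.
\end{lemma}

\begin{proof}
We may change $x$ affinely, subtract an affine function and multiply by a
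constant. So let $\ell_0(y)=(0,y,0)$ and $\ell_1(y)=(1,y,y)$. Then
$A(c)=(c,0,0)$ and $B(a)=(a,1,-a)$, and the function is given by
$F(x,(1-x)a+xg(a))=xg(a)$. Differentiation yields
\[
TF=((1-s)g+sa,\ s,\ -sa),\qquad
\det D^2F=-\frac{(g')^2}{(1-x+xg')^4}.\qedhere
\]
\end{proof}

Let $P(x,y)=(y,x,-xy)$ be the tangent plane of $xy$, and let $\Delta$ be the
convex hull of $P([0,1]^2)$. In the rest of this section $C$ denotes absolute
constants.

Let $x_0\in[0,1]$ and $0<h\le1$. Let $a,c$ be strictly increasing affine
functions on a compact interval $J$, with $c'\ge h$. The points
\[
x=x_0+X,\qquad y=\Bigl(1-\frac{|X|}h\Bigr)a(m)+\frac{|X|}h\,c(m)
\qquad(|X|\le h,\ m\in J)
\]
fill a set $D$ made of two trapezoids. We call $D$ a \emph{bow-tie} of $F$ if
\[
F=x_0y+Xm\ \text{ on }D\qquad\text{and}\qquad TF(D)\subset\Delta .
\]
Its \emph{axis} is the line $x=x_0$, its \emph{half-length} is $h$, and its
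\emph{waist} is $\{x_0\}\times a(J)$. It is \emph{$\tau$-thin} if the waist
has length at most $\tau h$. The next lemma replaces a thin bow-tie by two
thinner ones and leaves very few tangent planes behind.

\begin{lemma}\label{split}
Let $D$ be a $\tau$-thin bow-tie of a seamed function $F$, where $\tau\le1$,
and let $\tau'>0$. Then $F$ can be changed on a compact subset of
$\interior D$ into a seamed function $\tilde F$ with the following properties.
\begin{itemize}
\item[(i)] $\tilde F$ has two disjoint $\tau'$-thin bow-ties
$D_1,D_2\subset D$ with the same axis as $D$ and with half-length $h/2$. Their
intervals $J_1,J_2\subset J$ are at most half as long as $J$.
\item[(ii)] On $D$ we have $\tilde F=x_0y+X\mu$, where $\mu$ takes values in
$J$, and $\partial_x\tilde F$ is increasing along the waist.
\item[(iii)] $T\tilde F(D\setminus(D_1\cup D_2))$ lies in the
$C\tau$-neighborhood of six segments contained in $\Delta$.
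\end{itemize}
\end{lemma}

\begin{proof}
Each half of the graph over $D$ is a surface as in Lemma~\ref{ruled}. It joins
the line over the axis to a line $\ell_\pm$ over $X=\pm h$. Let $A_m$ be the
plane $x_0y+mX$. For $b\in a(J)$ let $B_\pm(b)$ be the plane through
$\ell_\pm$ and the point of the graph over $(x_0,b)$. By (\ref{plane}) all
these are tangent planes of $F$ on $D$, so they lie in $\Delta$.

The affine function $B_\pm(b)-B_\pm(b')$ vanishes on $X=\pm h$, and on the
axis its absolute value is $(h/c')|b-b'|\le\tau h$. Hence all the planes
$B_\pm(b)$ are within $C\tau$ of one of them, which we call $B_\pm$.

Let $m_0,m_1,m_2$ be the endpoints and the midpoint of $J$. Remove from $J$
small open neighborhoods of these points, of radius at most $\tau$, leaving
two intervals $J_1,J_2$. Choose an increasing diffeomorphism
$\tilde a:J\to a(J)$ that equals $a$ near the endpoints of $J$ and is affine
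with a very small slope $\rho$ on $J_1$ and on $J_2$. Replace $a$ by
$\tilde a$ in the formula for $y$, keeping the formula $x_0y+Xm$ for the
function. By Lemma~\ref{ruled} the new function is saddle on both halves of
$D$, and along the ruling with parameter $m$ its tangent planes are
\begin{equation}\label{new}
(1-s)A_m+sB_\pm(\tilde a(m))\in\Delta .
\end{equation}
On the axis both halves have the tangent plane $A_m$, so the function is
seamed there. It agrees with $F$ near the four boundary rulings and on the
ends $X=\pm h$. Apply Lemma~\ref{crease} inside $D$ at both ends, with $u=F$,
with the new function as $v$, and with $\eta<\min\{\tau,h/4\}$. The result is
$\tilde F$. At each point it is a convex combination of the old and the new
function, and near the axis it is the new one. This gives (ii).

Let $D_k$ be the part of the new rulings with $m\in J_k$ and $|X|\le h/2$. It
is a bow-tie with the affine functions $\tilde a$ and $(\tilde a+c)/2$, and it
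is $\tau'$-thin if $\rho$ is small. This gives (i).

There are three kinds of points in $D\setminus(D_1\cup D_2)$. In the strips
used by Lemma~\ref{crease}, the tangent planes are within $C\tau$ of $B_\pm$.
At the other points with $m\notin J_1\cup J_2$, they are within $C\tau$ of one
of the six segments $[A_{m_i},B_\pm]$, by (\ref{new}). At the remaining points
$m\in J_1\cup J_2$ and $|X|\ge h/2$. There $1-s\le\rho/c'\le\tau$ for small
$\rho$, so the tangent planes are again within $C\tau$ of $B_\pm$.
\end{proof}

We turn to the construction of $F$. Let $M$ be a large integer, let $x_i=i/M$,
and let $\ell_i(y)=(x_i,y,x_iy)$. For a small $\alpha>0$ let
$J=[\alpha,1-\alpha]$. Choose an increasing diffeomorphism $g$ of $[0,1]$,
equal to the identity near $0$ and $1$, that maps $[\alpha/3,2\alpha/3]$
affinely onto $J$ and maps $J$ affinely onto $[1-2\alpha/3,1-\alpha/3]$. Put
$g_i=g$ for even $i$ and $g_i=g^{-1}$ for odd $i$.

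For $1\le i\le M-2$, replace the graph of $xy$ over $[x_i,x_{i+1}]\times[0,1]$
by the segments $[\ell_i(a),\ell_{i+1}(g_i(a))]$. By (\ref{plane}), the
tangent planes along a ruling $[\ell_i(a),\ell_{i+1}(c)]$ form the segment
\begin{equation}\label{first}
[P(x_i,c),\,P(x_{i+1},a)].
\end{equation}
For $2\le i\le M-2$ the point $\ell_i(a)$ is joined to both
$\ell_{i\pm1}(g_i(a))$, so the tangent planes from the two sides agree there.
Round the creases along $x=x_1$ and $x=x_{M-1}$ by Lemma~\ref{crease}, with
its parameter less than $1/(2M)$. We get a seamed function $F_0$ that equals
$xy$ outside a compact subset of $(0,1)^2$.

For $2\le i\le M-2$, take the rulings from $\ell_i(g_i^{-1}(m))$ to
$\ell_{i\pm1}(m)$, $m\in J$, up to their midpoints. They lie over a bow-tie of
half-length $1/(2M)$, which is $M\alpha$-thin. These bow-ties are disjoint,
and we call them \emph{generation $0$}.

Consider the tangent planes at the other points of the square. For $x\le x_2$
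or $x\ge x_{M-2}$ they are within $C/M$ of the two segments
$P(\{0,1\}\times[0,1])$. In the other strips, if neither $a$ nor $c$ lies in
$J$, then (\ref{first}) is within $C\alpha$ of one of the segments
$[P(x_i,e),P(x_{i+1},e')]$, where $e,e'\in\{0,1\}$. If $a$ or $c$ lies in $J$,
then half of the ruling belongs to a bow-tie. By the last assertion of
Lemma~\ref{ruled}, the tangent planes on the other half are within $C\alpha$
of an endpoint of one of these segments. Choosing first $M$ and then $\alpha$,
we make the content of all these planes less than $\eta/2$.

Given $M$, use (P2) to choose $\tau_j\le1$, $j\ge0$, so small that the
$C\tau_j$-neighborhoods of any $6\cdot2^jM$ segments in $\Delta$ have total
content less than $2^{-j-3}\eta$. We also require $M\alpha\le\tau_0$. Obtain
$F_{j+1}$ from $F_j$ by applying Lemma~\ref{split}, with $\tau=\tau_j$ and
$\tau'=\tau_{j+1}$, to each bow-tie of generation $j$. The new bow-ties form
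generation $j+1$.

Let $E$ be the set of points that lie in a bow-tie of every generation. The
half-lengths and the lengths of the waists tend to zero, so $E$ is a compact
totally disconnected subset of the axes. Near any point outside $E$ the
sequence $F_j$ is eventually constant.

In the strip $|x-x_i|<1/(2M)$, where $2\le i\le M-2$, we can write
$F_j=x_iy+(x-x_i)\mu_j(x,y)$ with $\mu_j$ continuous, because $F_j$ is $C^1$.
By (i) and (ii) we have $|\mu_{j+1}-\mu_j|\le2^{-j}$, and $\mu_j(x_i,\cdot)$
is increasing. Hence $F=\lim F_j$ exists, and in this strip
\[
F(x,y)=x_iy+(x-x_i)\mu(x,y),
\]
where $\mu$ is continuous and $\mu(x_i,\cdot)$ is nondecreasing. It follows
that $F$ is differentiable at every point of the axis, with
$\nabla F=(\mu,x_i)$ and $TF=P(x_i,\mu)$. So $F$ is differentiable everywhere,
it is seamed off $E$, and (c) holds. Since $|TF(E)|=0$, property (iii) and the
choice of the $\tau_j$ give (d).

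By (iii), $|\nabla F|\le C$ on the square, whatever $\eta$ is. To get (a), put
$\gamma=F-xy$, divide the square into $N^2$ equal squares, and use the
function $xy+N^{-2}\gamma(Nz-k)$ on the square with lower left corner $k/N$.
It is $C/N$-close to $xy$, and on each small square it differs from
$N^{-2}F(Nz-k)$ by an affine function. The content grows by a factor that
depends only on $N$, so we fix $N$ first and run the construction with a
smaller $\eta$.

To get (b), apply Lemma~\ref{seam} on the complement of the exceptional set.
Take the tolerance so small that (P1) applies, that (a) is preserved, and that
the tangent planes over the square stay in an open set of content less than
$\eta$. \qed

\section{Proof of Theorem~\ref{tiles}}\label{proof:tiles}

We interpolate $u$ by quadrics on a fine asymptotic grid. Surfaces assembled
from such patches are familiar in discrete differential geometry, see
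\cite{HR}. Our task is to smooth the joints in a set of very small content.

The curve $Tu(\partial Q)$ is rectifiable. So there is $\theta>0$ such that
the $\theta$-neighborhood of $Tu(Y)$ has content less than $\eta/3$, where
\[
Y=\{z\in Q:\dist(z,\partial Q)\le2\theta\}.
\]
Let $Q'=\{z\in Q:\dist(z,\partial Q)\ge\theta\}$. Fix a smooth $\zeta$ with
compact support in $\interior Q$ that equals $1$ on $Q'$. We shall choose a
large number $K$ and then a small $r>0$. The implied constants below depend on
neither.

The points $\Phi(ir,jr)$ near $Q$ are the \emph{vertices}. Joining neighboring
vertices by straight \emph{edges}, we divide a neighborhood of $Q$ into convex
quadrilateral \emph{cells}. (For small $r$ the piecewise bilinear interpolant
of $\Phi$ is injective, being close to $\Phi$ in the Lipschitz norm.) The
vertices of a cell $G$ are
\[
z_0,\qquad z_0+e_1,\qquad z_0+e_2,\qquad z_0+\lambda_1e_1+\lambda_2e_2,
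\]
where $e_1=r\Phi_s+O(r^2)$, $e_2=r\Phi_t+O(r^2)$ and $\lambda_i=1+O(r)$. So
$G=\Pi([0,1]^2)$ for a projective map
\[
\Pi(\xi)=z_0+\frac{(1+b_1)\xi_1e_1+(1+b_2)\xi_2e_2}{1+b_1\xi_1+b_2\xi_2},
\qquad b_1,b_2=O(r).
\]
By (P3), on $[-1,2]^2$ the pure second derivatives of $u^\Pi$ are $O(r^3)$.
The mixed one is $\kappa_0r^2+O(r^3)$, where the constant $|\kappa_0|$ is
bounded away from zero.

Let $q$ be the bilinear function that agrees with $u^\Pi$ at the corners of
the unit square. Its mixed derivative is the mean of that of $u^\Pi$ over the
square, so $D^2(q-u^\Pi)=O(r^3)$. Define $d_G$ by $(u+d_G)^\Pi=q$. Then $G$ is
a tile of $u+d_G$. Since $d_G$ vanishes at the vertices of $G$, we have
\begin{equation}\label{error}
D^2d_G=O(r),\qquad\nabla d_G=O(r^2),\qquad d_G=O(r^3)
\end{equation}
on $\Pi([-1,2]^2)$. The function $u+d_G$ is affine on each edge of $G$, so
$d_G=d_{G'}$ on $G\cap G'$.

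Put $\delta=Kr^2$. Mollifying the indicator functions of the cells, we get a
partition of unity $\theta_G$, supported in the $\delta$-neighborhoods of the
cells, with $D^k\theta_G=O(\delta^{-k})$. Let $d^*=\sum\theta_Gd_G$. There is
a constant $N$ such that, at a point of an edge whose distance from the
vertices is at least $N\delta$, only the two adjacent cells contribute to this
sum. Let $\psi$ be smooth, with $0\le\psi\le1$ and $D^k\psi=O(\delta^{-k})$,
equal to $1$ within $2N\delta$ of a vertex or of $\R^2\setminus Q'$, and equal
to $0$ at distance more than $3N\delta$ from these. On the cell $G$ define
\[
v_G=u+\zeta\bigl(d_G+\psi\,(d^*-d_G)\bigr).
\]

A point of $G$ where $\theta_{G'}\ne0$ is within $O(\delta)$ of $G\cap G'$. So
$d_{G'}-d_G=O(r^2\delta)$ there, by (\ref{error}). Writing
$d^*-d_G=\sum\theta_{G'}(d_{G'}-d_G)$, we find that on $G$
\[
|v_G-u|+|\nabla v_G-\nabla u|=O(r^2),\qquad D^2v_G-D^2u=O(1/K+r).
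\]
Fix $K\ge1$ so large that every $v_G$ is saddle on $G$ for small $r$. Where
$\psi=1$, all the pieces equal the smooth function $u+\zeta d^*$.

On the common edge of two cells $G,G'$, let $S$ be the segment formed by the
points of $Q'$ at distance at least $N\delta$ from the vertices. Near the
endpoints of $S$ and near the rest of the edge we have $\psi=1$. On $S$ we
have $\zeta=1$ and $d^*=d_G=d_{G'}$, so $v_G=v_{G'}=u+d_G$ is affine there.
The formula for $v_G$ defines a saddle function slightly beyond $S$. Hence
Lemma~\ref{crease} joins $v_G$ to $v_{G'}$ in an arbitrarily thin rectangle on
one side of $S$. Doing this for every edge, we obtain a saddle function $v$.
It equals $u$ outside the support of $\zeta$, and we can make it
$O(r^2)$-close to $u$.

Let $Z\subset Q$ be the compact set formed by $Y$, the closed discs of radius
$3N\delta$ around the vertices, the thin rectangles and the edges. We estimate
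$|Tv(Z)|$ part by part.
\begin{itemize}
\item For small $r$ we have $|Tv(Y)|<\eta/3$.
\item There are $O(r^{-2})$ discs, and the image of each has diameter
$O(\delta)$. Their total content is
$O(r^{-2}\varphi(\delta))=O(K\varphi(\delta)/\delta)$. By the assumption on
$\varphi$, this is less than $\eta/3$ for some arbitrarily small values of
$r$. Fix such an $r$.
\item The tangent planes of $v_G$ and $v_{G'}$ along $S$ all contain the graph
over $S$. So they lie on one segment in $\R^3$. By Lemma~\ref{crease} the
image of the thin rectangle is as close to this segment as we wish, so we can
make the total content of these images less than $\eta/3$.
\item The images of the edges are rectifiable curves.
\end{itemize}
Thus $|Tv(Z)|<\eta$. By (P2) and the continuity of $Tv$, the same holds for an
open set $Z'\supset Z$.

For each cell $G$, the compact set $(G\cap Q)\setminus Z'$ lies in the open
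set $\interior(G\cap Q)\setminus Z$, where $v=u+d_G$. Cover the first set,
within the second, by the images under $\Pi$ of finitely many closed dyadic
squares of one size. These images are the required tiles. \qed

\section{Proof of Theorem~\ref{higher}}

For $n=2$ use Theorem~\ref{main} with $\varphi(t)=t^2$. Let $n\ge3$, and call
a function \emph{admissible} if it is smooth and its Hessian is nondegenerate
and indefinite. Measure will mean outer Lebesgue measure.

\begin{lemma}\label{nstep}
Let $u$ be admissible on an open set $U\subset\R^n$, let $\eps$ be a tolerance
on $U$, and let $\eta>0$. There are a differentiable $v$, $\eps$-close to $u$,
and an open set $U'\subset U$ on which $v$ is admissible, such that
$\nabla v(U)$ has measure less than $\eta$ and $\nabla v(U\setminus U')$ has
measure zero.
\end{lemma}

\begin{proof}
Since $U$ is a locally finite union of closed cubes with disjoint interiors,
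it suffices to treat one cube by a change with compact support in its
interior. Divide it into cubes of side $r$. With a cut-off function, replace
$u$ by its second order Taylor polynomial on the concentric cubes of side
$(1-\theta)r$. For fixed $\theta$ this change tends to zero in $C^2$ with $r$,
and the gradient image of the rest has measure $O(\theta)$.

In suitable linear coordinates $(x,y,w)\in\R^2\times\R^{n-2}$, each of these
polynomials is $xy+q(w)$ plus an affine function, where $q$ is a quadratic
form. Up to a set of arbitrarily small measure, its cube is filled by finitely
many disjoint cubes of the new coordinates. After rescaling, it therefore
suffices to treat $u=xy+q(w)$ on $[0,1]^n$.

Take $F$ and $E$ from Theorem~\ref{model}, with $\varphi(t)=t^2$ and a small
parameter $\eta'$, and put $\gamma=F-xy$. Let $\lambda(w)$ be smooth, with
values in $[0,1]$ and compact support in $(0,1)^{n-2}$, and equal to $1$ on
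$W=[\beta,1-\beta]^{n-2}$. Write $z=(x,y)$ and $z_0=(\frac12,\frac12)$. Put
$v=u$ where $\lambda=0$, and elsewhere
\[
v(z,w)=u(z,w)+\lambda(w)^2\gamma(\xi),\qquad
\xi=z_0+\frac{z-z_0}{\lambda(w)} .
\]
Since $v-u=O(\lambda^2)$, the function $v$ is differentiable, and
$\nabla v=\nabla u$ where $\lambda=0$. Where $\lambda>0$,
\begin{equation}\label{grad}
\nabla v-\nabla u=\lambda\Bigl(\nabla\gamma(\xi),\
\bigl(2\gamma(\xi)-(\xi-z_0)\cdot\nabla\gamma(\xi)\bigr)\nabla\lambda\Bigr).
\end{equation}
So for fixed $\beta$ the function $v$ is $O(\eta')$-close to $u$. The image of
$[0,1]^2\times W$ under $\nabla v$ is $\nabla F([0,1]^2)\times\nabla q(W)$,
which has measure $O(\eta')$. The image of the rest of the cube has measure
$O(\beta)$ once $\eta'$ is small. We choose first $\beta$ and then $\eta'$.

In the cube, $v$ is smooth off the compact set
$\{z=z_0\}\cup\{\lambda>0,\ \xi\in E\}$. On its first part $\nabla v$ is a
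smooth function of $w$. On its second part, by (\ref{grad}) and (c),
$\nabla v$ is a smooth function of $w$ and of the point
$(\xi,\nabla F(\xi))$, which lies on finitely many rectifiable curves. So the
gradient image of this set has measure zero.

At the other points the Hessian of $v$ in the variable $z$ is $D^2F(\xi)$ or
$D^2(xy)$. It has negative determinant, so the full Hessian is indefinite. By
Sard's theorem, the points where the full Hessian is degenerate have a
gradient image of measure zero. Let $U'$ be the set of the remaining points.
\end{proof}

Theorem~\ref{higher} now follows by the iteration of Section~\ref{skeleton}.
We use Lemma~\ref{nstep} in place of Proposition~\ref{step}, with $U_k$ the
set $U'$ that it provides. We replace $T$ by $\nabla$ and content by measure,
and we omit the condition on segments. \qed

\section{Proof of Theorem~\ref{bump}}

Let first $n\ge3$. By \cite[Lemma~8.2]{Mi} there is a smooth $h:\R^n\to\R$
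that equals $x_1$ outside a compact set and has exactly two critical points,
both nondegenerate, of indices $1$ and $2$. Since $n\ge3$, the bump $b=h-x_1$
is admissible on a bounded open neighborhood $\Omega$ of these points. Choose
$c>0$ such that $|\nabla h|\ge2c$ off $\Omega$.

Apply Theorem~\ref{higher} to $b$ on $\Omega$, with the tolerance
$\min\{c,\dist(\cdot,\R^n\setminus\Omega)^2\}$, and keep $b$ outside $\Omega$.
By (P1) we get a differentiable bump $f$. Let $B$ be the open ball of radius
$2c$ centered at $(-1,0,\dots,0)$. The gradient range of $f$ meets $B$, as the
critical points of $h$ show. But it meets $B$ only in points of
$\nabla f(\Omega)$, which has measure zero. So $B$ is disjoint from the
closure of the interior of the range.

For $n=1$ the range is a nondegenerate interval, by Darboux's theorem.

Now let $f$ be a differentiable bump on $\R^2$. We use the following
observation. If $H=f-p\cdot z-\sigma$, with $\sigma$ constant, and $\{H\ne0\}$
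has a bounded component $V$, then $p$ is an interior point of the gradient
range. Indeed, $H$ vanishes on $\partial V$. So for $p'$ near $p$ the function
$f-p'\cdot z$ attains its maximum or its minimum over $\overline V$ at a point
of $V$. In particular $0$ is an interior point, and it remains to prove the
next lemma.

\begin{lemma}
If $p_0\ne0$ is a value of $\nabla f$ and $0<\rho<|p_0|$, then the circle
$|p-p_0|=\rho$ contains an interior point of the gradient range.
\end{lemma}

\begin{proof}
We may assume that $p_0=\nabla f(0)$. Let $e_\theta=(\cos\theta,\sin\theta)$
and
\[
H_\theta(z)=f(z)-f(0)-(p_0-\rho e_\theta)\cdot z .
\]
If the lemma is false, then for every $\theta$ all components of
$\{H_\theta\ne0\}$ are unbounded. Outside a large disc $H_\theta$ is a
nonconstant affine function. Hence both $\{H_\theta>0\}$ and $\{H_\theta<0\}$
are connected.

Since $H_\theta(z)=\rho\,e_\theta\cdot z+o(|z|)$ uniformly in $\theta$, there
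is $r>0$ such that $H_\theta(te_\theta)>0>H_\theta(-te_\theta)$ for all
$\theta$ and $0<t\le r$. Since $\rho<|p_0|$, the point $a=-Rp_0$ satisfies
$H_\theta(a)>0$ for all $\theta$ when $R$ is large.

Let $W(\theta)$ be the change of the argument of $z$ along a path from
$re_\theta$ to $a$ in $\{H_\theta>0\}$. It does not depend on the path. For a
closed curve in $\{H_\theta>0\}$ misses the unbounded connected set
$\{H_\theta<0\}\cup\{0\}$, and so has winding number zero about the origin.
Thus $W$ is $2\pi$-periodic.

For $\theta'$ near $\theta$, the same path, preceded by the short circular arc
from $re_{\theta'}$ to $re_\theta$, lies in $\{H_{\theta'}>0\}$. Hence
$W(\theta')=W(\theta)+\theta-\theta'$. So $W(\theta)+\theta$ is constant,
which is impossible for a periodic $W$.
\end{proof}

\begin{rem}
The sign of the curvature in Theorem~\ref{main} is essential. If $D^2u$ is
definite at some point, then the observation above shows that the gradient
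range of every differentiable function uniformly close to $u$ has interior
points.
\end{rem}

\begin{rem}
For a $C^1$ function the gradient image of a compact set is closed, so it is
nowhere dense as soon as it has empty interior. For differentiable functions
these conditions differ. We do not know whether a differentiable function of
two variables with nowhere dense gradient range must have a ruled graph.
\end{rem}

\end{document}
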